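\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[bookmarks=false]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\dist}{\operatorname{d}}
\newcommand{\com}{\operatorname{c}}

\begin{document}

\title[A short proof of instability for product groups]{A short proof of Ioana's instability theorem for product groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ioana proved that a product $\Sigma\times\Lambda$ of finitely generated groups is not very flexibly stable in permutations if $\Sigma$ maps onto a non-abelian free group and $\Lambda$ fails property $(\tau)$. We give a short, self-contained proof. An induction on word length replaces the structure theory of almost commuting permutation groups, and two elementary constructions replace the theorems of Kassabov and of Ab\'ert and Elek. The argument gives an absolute lower bound on the distance to genuine actions, including actions on infinite sets.
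\end{abstract}

\maketitle

\section{Introduction and statement of main results}

Permutation stability asks whether an approximate action of a group on a finite set can be corrected to an action by changing it at few points. For a nonempty finite set $X$, we write $\mu$ for the uniform probability measure on $X$. If $\alpha$ and $\beta$ are maps whose domains contain $X$, their normalized Hamming distance on $X$ is
$$\dist_X(\alpha,\beta)=\mu(\{x\in X\mid \alpha x\neq\beta x\}).$$

\begin{definition}
Let $\Gamma$ be a countable group. An {\it asymptotic homomorphism} of $\Gamma$ consists of finite sets $Z_n$ and maps $\sigma_n:\Gamma\to\Sym(Z_n)$ with $\dist_{Z_n}(\sigma_n(gh),\sigma_n(g)\sigma_n(h))\to0$ for all $g,h\in\Gamma$. We call $\Gamma$ {\it very flexibly P-stable} if each asymptotic homomorphism admits finite sets $Y_n\supset Z_n$ and homomorphisms $\tau_n:\Gamma\to\Sym(Y_n)$ with $\dist_{Z_n}(\sigma_n(g),\tau_n(g))\to0$ for all $g\in\Gamma$. Requiring $|Y_n|/|Z_n|\to1$ defines {\it flexible P-stability}, and requiring $Y_n=Z_n$ defines {\it P-stability}.
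\end{definition}

Free groups are P-stable, and so are finite groups and finitely generated abelian groups, by work of Glebsky and Rivera \cite{GR09} and of Arzhantseva and P\u{a}unescu \cite{AP15}. The flexible notions are due to Becker and Lubotzky \cite{BL20}. Becker, Lubotzky and Thom \cite{BLT19} asked whether a direct product of P-stable groups is P-stable. Ioana showed that it need not be, by proving the following result \cite[Theorem A]{Io20a}.

\begin{main}[Ioana]\label{A}
If $\Sigma$ is a finitely generated group with a non-abelian free quotient and $\Lambda$ is a finitely generated group without property $(\tau)$, then $\Sigma\times\Lambda$ is not very flexibly P-stable.
\end{main}

Here $\Lambda$ {\it fails property $(\tau)$} if its representation on $\bigoplus_{[\Lambda:\Delta]<\infty}\ell^2_0(\Lambda/\Delta)$ has almost invariant unit vectors, where $\ell^2_0$ denotes the functions of sum zero. This is the case when $\Lambda$ maps onto $\mathbb Z$, so the theorem covers $\mathbb F_2\times\mathbb Z$ and $\mathbb F_2\times\mathbb F_2$. See \cite{Io20a} for further examples and \cite{Mo26} for a recent application.

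The only earlier proof of Theorem \ref{A} that we know is the original one. It rests on a structure theorem for permutation groups that almost commute with a regular representation, on Kassabov's theorem that symmetric groups are expanders \cite{Ka07}, and on an extension of a theorem of Ab\'ert and Elek \cite{AE12}. The proof given here needs none of these and quotes no outside result. It yields Theorem \ref{A} in the following quantitative form.

\begin{main}\label{B}
Let $\Sigma$ be a countable group which maps onto $\mathbb F_2$, and let $\Lambda$ be a finitely generated group without property $(\tau)$. There are a finite set $F\subset\Sigma\times\Lambda$ and an asymptotic homomorphism $\sigma_n:\Sigma\times\Lambda\to\Sym(Z_n)$ such that
$$\max_{f\in F}\dist_{Z_n}(\sigma_n(f),\tau(f))>10^{-5}$$
for every $n$, every set $Y\supset Z_n$, finite or not, and every homomorphism $\tau:\Sigma\times\Lambda\to\Sym(Y)$.
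\end{main}

We do not treat the separate result on sofic approximations in \cite[Theorem D]{Io20a}.

\subsection*{Comments on the proof of Theorem \ref{A}}
The overall plan is Ioana's. One lets $\Lambda$ act on a finite set so as to commute with an expander. One then adds a permutation which almost commutes with the generators of $\Lambda$, but is far from commuting with some other element of $\Lambda$. A rigidity statement shows that no genuine action is close to this configuration. Each of the three steps is carried out differently here.

{\it Rigidity.} We compare the given action $\lambda$ of $\Lambda$ directly with its supposed correction $\widetilde\lambda$. For every $h\in\Lambda$, the set on which $\lambda(h)$ and $\widetilde\lambda(h)$ agree is almost invariant under the expander, with an error independent of $h$. Its measure is therefore close to $0$ or to $1$. Multiplying $h$ by a generator barely changes this measure, so it is close to $1$ for all $h$. This observation is the main simplification, and it replaces \cite[Sections 4 and 5]{Io20a}. The zero-one dichotomy for agreement sets is known: it appears in Kun and Thom \cite[Section 4]{KT19}, who trace it to Thomas \cite{Th10}. A related gap argument, applied to a different set, is the first step in the proof of \cite[Theorem 4.1]{Io20a}.

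{\it The expander.} Our rigidity argument does not require a Cayley graph. So, given a finite quotient $G$ of $\Lambda$, there is no need to embed $G$ in an expanding group, which is what Kassabov's theorem is used for in \cite{Io20a}. We put an arbitrary expander on the {\it set} $G$ and add the permutation $(x,y)\mapsto(x,xy)$ of $G\times G$. This is an instance of the replacement product \cite{RVW02}. The related semidirect products of \cite{ALW01} were used in \cite{Io20b} to study sofic approximations of $\mathbb F_2\times\mathbb F_2$.

{\it The extra permutation.} As in \cite{Io20a}, it is built from an almost invariant set. We obtain this set by cutting the orbit of an almost invariant vector with a random hyperplane, an idea of Connes and Weiss \cite{CW80} that is also familiar from \cite{GW95}. This replaces \cite[Lemma 2.6]{Io20a}, and the set is such that the estimates of \cite[Lemma 6.1]{Io20a} reduce to a single identity.

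\section{Preliminaries}

\subsection{The Hamming distance}
Let $X\subset Y$ with $X$ finite. If $\alpha,\beta\in\Sym(X)$ and $\widetilde\alpha,\widetilde\beta\in\Sym(Y)$, then
\begin{equation}\label{product}
\dist_X(\alpha\beta,\widetilde\alpha\widetilde\beta)\leq\dist_X(\alpha,\widetilde\alpha)+\dist_X(\beta,\widetilde\beta),
\end{equation}
because the two products agree at $x$ whenever $\beta,\widetilde\beta$ agree at $x$ and $\alpha,\widetilde\alpha$ agree at $\beta x$. We put $\com(\alpha,\beta)=\dist_X(\alpha\beta,\beta\alpha)$. This quantity is symmetric in $\alpha$ and $\beta$. Since $\dist_X$ is a bi-invariant metric on $\Sym(X)$, it satisfies
\begin{equation}\label{comm}
\com(\alpha\alpha',\beta)\leq\com(\alpha,\beta)+\com(\alpha',\beta)\quad\text{and}\quad\com(\alpha^{-1},\beta)=\com(\alpha,\beta).
\end{equation}

\subsection{Expanders}

\begin{definition}
A tuple $(\rho_1,\dots,\rho_m)$ of permutations of a finite set $X$ is {\it $C$-expanding} if
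$$\mu(D)(1-\mu(D))\leq C\sum_{i=1}^m\mu(\rho_iD\setminus D),\quad\text{for every $D\subset X$.}$$
\end{definition}

Note that $\mu(\rho_iD\setminus D)$ is the probability that a random point lies in $D$ and is sent outside $D$ by $\rho_i$. The next lemma is the classical existence of expanders, due to Pinsker \cite{Pi73}. We include the standard counting argument.

\begin{lemma}\label{pinsker}
Every nonempty finite set has a $10$-expanding tuple $(\alpha_1,\dots,\alpha_{10})$ of permutations.
\end{lemma}

{\it Proof.} Let $N$ be the size of the set. Both sides of the required inequality are unchanged when $D$ is replaced by its complement. So it suffices that each $D$ of size $1\leq u\leq N/2$ satisfy $|\alpha_iD\setminus D|>u/10$ for some $i$.

Fix such a $D$, put $j=\lfloor u/10\rfloor$, and let $\alpha$ be a uniformly random permutation. If $|\alpha D\setminus D|\leq u/10$, then $\alpha$ maps some $(u-j)$-element subset of $D$ into $D$. For a given subset, this has probability at most $(u/N)^{u-j}\leq(u/N)^{9u/10}$. By the binomial theorem, the number of subsets is
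$$\binom uj\leq10^j\Big(1+\frac1{10}\Big)^u\leq30^{u/10}\leq2^{u/2}\leq(N/u)^{u/2}.$$
Hence $|\alpha D\setminus D|\leq u/10$ has probability at most $(u/N)^{2u/5}$. Now choose $\alpha_1,\dots,\alpha_{10}$ independently. As $\binom Nu\leq(3N/u)^u$, the probability that some $D$ fails for all ten of them is at most
$$\sum_{1\leq u\leq N/2}(3N/u)^u(u/N)^{4u}\leq\sum_{u\geq1}(3/8)^u<1.$$
So a suitable choice exists.\hfill$\blacksquare$

\subsection{Property $(\tau)$}
For the rest of the paper, $\Lambda$ is a group with a finite symmetric generating set $T$. The next lemma is our only use of the failure of property $(\tau)$. For $\Lambda=\mathbb Z$ and $T=\{\pm1\}$ it is evident: take $G=\mathbb Z/2n\mathbb Z$, $A=\{1,\dots,n\}$ and $k=n$, with $n$ large.

\begin{lemma}\label{halfspace}
Suppose that $\Lambda$ fails property $(\tau)$, and let $\delta>0$. There are a finite group $G$, a homomorphism $q:\Lambda\to G$, a set $A\subset G$ and an element $k\in\Lambda$ such that
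$$\mu(A\triangle Aq(s))\leq\delta\ \text{ for all $s\in T$},\qquad\text{and}\qquad\mu(A\triangle Aq(k))\geq\frac14.$$
\end{lemma}

{\it Proof.} There is a unit vector $\xi\in\bigoplus_\Delta\ell^2_0(\Lambda/\Delta)$ with $\sum_{s\in T}\|s\xi-\xi\|<\delta/2$. By density, we may take it in the sum $V$ of finitely many of the summands. The image $G$ of $\Lambda$ in the unitary group of $V$ is finite. Let $q:\Lambda\to G$ be the quotient map.

Regard $V$ as a real Euclidean space, and let $\theta(h)\in[0,\pi]$ be the angle between $\xi$ and $q(h)\xi$. Since $V$ has no nonzero invariant vector, $\sum_{y\in G}y\xi=0$. Hence $\theta(k)\geq\pi/2$ for some $k\in\Lambda$. Also, $\|q(s)\xi-\xi\|=2\sin(\theta(s)/2)\geq2\theta(s)/\pi$, so $\sum_{s\in T}\theta(s)/\pi\leq\delta/4$.

Choose $\omega$ uniformly from the unit sphere of $V$, and put
$$A=\{y\in G\mid\langle y\xi,\omega\rangle>0\},\qquad r(h)=\mu(A\triangle Aq(h)).$$
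A given $y\in G$ lies in $A\triangle Aq(h)$ when exactly one of $y\xi$ and $yq(h)^{-1}\xi$ has positive inner product with $\omega$. These two vectors form the angle $\theta(h)$, and the projection of $\omega$ to a plane containing them has a uniformly distributed direction. So this event has probability $\theta(h)/\pi$. It follows that $\mathbb E\,r(h)=\theta(h)/\pi$, and
$$\mathbb E\Big(r(k)-\frac1\delta\sum_{s\in T}r(s)\Big)\geq\frac12-\frac14=\frac14.$$
Fix $\omega$ for which the expression in parentheses is at least $1/4$. Then $r(k)\geq1/4$, and $\sum_{s\in T}r(s)\leq\delta$ because $r(k)\leq1$.\hfill$\blacksquare$

\section{A rigidity result for actions commuting with an expander}

We show that, in the presence of a commuting expander, two actions which are close on the generators are close on the whole group.

\begin{theorem}\label{rigidity}
Let $X\subset Y$ with $X$ finite, and let $\lambda:\Lambda\to\Sym(X)$ and $\widetilde\lambda:\Lambda\to\Sym(Y)$ be homomorphisms. Let $\rho_0,\dots,\rho_m\in\Sym(X)$ and $\widetilde\rho_0,\dots,\widetilde\rho_m\in\Sym(Y)$. Let $C,\varepsilon>0$, put $K=4mC$, and assume that $(K+1)\varepsilon\leq1/2$ and that
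\begin{enumerate}
\item[(a)] the tuple $(\rho_1,\dots,\rho_m)$ is $C$-expanding and its members commute with $\lambda(\Lambda)$;
\item[(b)] $\widetilde\rho_0,\dots,\widetilde\rho_m$ commute with $\widetilde\lambda(\Lambda)$;
\item[(c)] $\dist_X(\rho_i,\widetilde\rho_i)\leq\varepsilon$ for $0\leq i\leq m$, and $\dist_X(\lambda(s),\widetilde\lambda(s))\leq\varepsilon$ for $s\in T$.
\end{enumerate}
Then, for every $h\in\Lambda$,
$$\dist_X(\lambda(h),\widetilde\lambda(h))\leq K\varepsilon\quad\text{and}\quad\com(\rho_0,\lambda(h))\leq2(K+1)\varepsilon.$$
\end{theorem}

{\it Proof.} For $h\in\Lambda$, put $D=\{x\in X\mid\lambda(h)x=\widetilde\lambda(h)x\}$ and $p(h)=1-\mu(D)=\dist_X(\lambda(h),\widetilde\lambda(h))$. Let $1\leq i\leq m$. If $x\in D$, and $\rho_i$ agrees with $\widetilde\rho_i$ at both $x$ and $\lambda(h)x$, then
$$\widetilde\lambda(h)\rho_ix=\widetilde\lambda(h)\widetilde\rho_ix=\widetilde\rho_i\widetilde\lambda(h)x=\widetilde\rho_i\lambda(h)x=\rho_i\lambda(h)x=\lambda(h)\rho_ix,$$
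so $\rho_ix\in D$. By (c), this gives $\mu(\rho_iD\setminus D)\leq2\varepsilon$. Expansion now yields
\begin{equation}\label{gap}
p(h)(1-p(h))\leq2mC\varepsilon=K\varepsilon/2,\quad\text{for every $h\in\Lambda$.}
\end{equation}

We prove $p(h)\leq K\varepsilon$ by induction on the word length of $h$, starting from $p(e)=0$. If $p(h)\leq K\varepsilon$ and $s\in T$, then \eqref{product} gives $p(sh)\leq(K+1)\varepsilon\leq1/2$. Thus $1-p(sh)\geq1/2$, and \eqref{gap} improves the bound to $p(sh)\leq K\varepsilon$.

Finally, by \eqref{product}, both $\rho_0\lambda(h)$ and $\lambda(h)\rho_0$ are at $\dist_X$-distance at most $(K+1)\varepsilon$ from $\widetilde\rho_0\widetilde\lambda(h)=\widetilde\lambda(h)\widetilde\rho_0$. This gives the second inequality.\hfill$\blacksquare$

\section{Construction of almost commuting permutations}

We next build permutations which violate the conclusion of Theorem \ref{rigidity}.

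\begin{lemma}\label{construction}
Suppose that $\Lambda$ fails property $(\tau)$, and let $\delta>0$. There are a finite set $X$, a homomorphism $\lambda:\Lambda\to\Sym(X)$ and permutations $\rho_0,\dots,\rho_{11}\in\Sym(X)$ such that
\begin{enumerate}
\item the tuple $(\rho_1,\dots,\rho_{11})$ is $20$-expanding and its members commute with $\lambda(\Lambda)$;
\item $\com(\rho_0,\lambda(s))\leq\delta$ for all $s\in T$, while $\com(\rho_0,\lambda(k))\geq1/4$ for some $k\in\Lambda$.
\end{enumerate}
\end{lemma}

{\it Proof.} Take $G,q,A,k$ from Lemma \ref{halfspace}, and note that $q(k)\neq e$. Take $\alpha_1,\dots,\alpha_{10}\in\Sym(G)$ from Lemma \ref{pinsker}. On $X=G\times G$ define
\begin{align*}
\lambda(h)(x,y)&=(x,yq(h)^{-1}),&\rho_i(x,y)&=(\alpha_ix,y)\quad(1\leq i\leq10),\\
\rho_{11}(x,y)&=(x,xy),&\rho_0(x,y)&=\begin{cases}(q(k)x,y)&\text{if }y\in A,\\(x,y)&\text{if }y\notin A.\end{cases}
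\end{align*}

The maps $\rho_0\lambda(h)$ and $\lambda(h)\rho_0$ differ at $(x,y)$ precisely when exactly one of $y$ and $yq(h)^{-1}$ lies in $A$. Therefore $\com(\rho_0,\lambda(h))=\mu(A\triangle Aq(h))$, which proves (2).

The permutations $\rho_1,\dots,\rho_{11}$ commute with $\lambda(\Lambda)$ by inspection. To check expansion, let $D\subset X$ and put $D_y=\{x\in G\mid(x,y)\in D\}$. Choose $x,y,x',y'\in G$ uniformly and independently, put $w=y'y^{-1}$, and consider the path
$$(x,y)\longrightarrow(w,y)\longrightarrow\rho_{11}(w,y)=(w,y')\longrightarrow(x',y').$$
It starts in $D$ and ends outside $D$ with probability $\mu(D)(1-\mu(D))$, and in that event one of its three steps leaves $D$. Each of the triples $(x,w,y)$ and $(w,x',y')$ is uniformly distributed on $G^3$. So the first and third steps each leave $D$ with probability
$$\frac1{|G|}\sum_{y\in G}\mu(D_y)(1-\mu(D_y))\leq\frac{10}{|G|}\sum_{y\in G}\sum_{i=1}^{10}\mu(\alpha_iD_y\setminus D_y)=10\sum_{i=1}^{10}\mu(\rho_iD\setminus D).$$
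The second step leaves $D$ with probability $\mu(\rho_{11}D\setminus D)$. Adding the three probabilities proves (1).\hfill$\blacksquare$

\section{Proofs of main results}

It remains to encode twelve permutations by two. We do so by stacking twelve copies of $X$, which is a concrete case of the induced actions used in \cite[Lemma 3.3]{Io20a}.

\subsection*{Proof of Theorem \ref{B}}
Let $a,b$ be free generators of $\mathbb F_2$, and let $g\mapsto\bar g$ be a homomorphism from $\Sigma$ onto $\mathbb F_2$. For $0\leq i\leq11$, choose $g_i\in\Sigma$ with $\bar g_i=a^{-i}ba^i$. Put
$$F=\{(g_i,e)\mid0\leq i\leq11\}\cup\{(e,s)\mid s\in T\}.$$

Fix $n\geq1$ and take $X,\lambda,\rho_0,\dots,\rho_{11},k$ from Lemma \ref{construction} with $\delta=1/n$. Let $Z_n=X\times\mathbb Z/12\mathbb Z$. Define homomorphisms $\varphi_n:\mathbb F_2\to\Sym(Z_n)$ and $\lambda_n:\Lambda\to\Sym(Z_n)$ by
$$\varphi_n(a)(x,i)=(x,i+1),\qquad\varphi_n(b)(x,i)=(\rho_ix,i),\qquad\lambda_n(h)(x,i)=(\lambda(h)x,i),$$
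and put $\sigma_n(g,h)=\varphi_n(\bar g)\lambda_n(h)$.

For $s\in T$ we have $\com(\varphi_n(a),\lambda_n(s))=0$ and $\com(\varphi_n(b),\lambda_n(s))\leq1/n$. Writing $|\cdot|$ for word length, bi-invariance and \eqref{comm} give
$$\dist_{Z_n}\big(\sigma_n(g'g,hh'),\sigma_n(g',h)\sigma_n(g,h')\big)=\com(\varphi_n(\bar g),\lambda_n(h))\leq\frac{|\bar g|\,|h|}{n}$$
for all $g,g'\in\Sigma$ and $h,h'\in\Lambda$. Thus $(\sigma_n)$ is an asymptotic homomorphism.

Suppose that, for some $n$ and some $Y\supset Z_n$, a homomorphism $\tau:\Sigma\times\Lambda\to\Sym(Y)$ satisfies $\dist_{Z_n}(\sigma_n(f),\tau(f))\leq10^{-5}$ for all $f\in F$. Identify $X$ with $X\times\{0\}\subset Z_n$. On this set $\sigma_n(g_i,e)$ acts as $\rho_i$ and $\sigma_n(e,h)$ acts as $\lambda(h)$. Put $\widetilde\rho_i=\tau(g_i,e)$ and $\widetilde\lambda(h)=\tau(e,h)$, so that every $\widetilde\rho_i$ commutes with $\widetilde\lambda(\Lambda)$. Since $|Z_n|=12|X|$, the hypotheses of Theorem \ref{rigidity} hold with
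$$m=11,\qquad C=20,\qquad K=880,\qquad\varepsilon=12\cdot10^{-5}.$$
We conclude that $\com(\rho_0,\lambda(k))\leq1762\,\varepsilon<1/4$, contrary to Lemma \ref{construction}(2).\hfill$\blacksquare$

\subsection*{Proof of Theorem \ref{A}}
Every non-abelian free group maps onto $\mathbb F_2$, so Theorem \ref{B} applies. As $F$ is finite, no sequence of homomorphisms $\tau_n:\Sigma\times\Lambda\to\Sym(Y_n)$ with $Y_n\supset Z_n$ can satisfy $\dist_{Z_n}(\sigma_n(f),\tau_n(f))\to0$ for all $f\in F$.\hfill$\blacksquare$

\end{document}
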